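\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\s}{{\rm Symb}}
\newcommand{\T}{{T^\ast M}}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}
\title[Inverse mapping for an arbitrary star product]{The inverse mapping of the formal symplectic groupoid of an arbitrary star product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every star product on a Poisson manifold, natural or not, determines an algebra of formal differential operators whose classical limit is a formal symplectic groupoid. The inverse mapping of this groupoid is induced by transposition and always lifts to an involution of the algebra. We find all anti-automorphisms of the formal differential operators that turn right star multiplication into left star multiplication, and determine which of them are involutive. An example on $\R^6$ shows that without naturality the groupoid cannot be placed canonically on the cotangent bundle.
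\end{abstract}

\maketitle

\section{Introduction}

Symplectic groupoids are semiclassical counterparts of associative algebras. In formal deformation quantization this was made precise by Cattaneo, Dherin, and Felder \cite{CDF} for the Kontsevich star product, and by Karabegov for the star products that are natural in the sense of Gutt and Rawnsley \cite{GR}. For a natural star product on a Poisson manifold $M$, the operators of left and right multiplication have symbols on the formal neighborhood $(\T,Z)$ of the zero section $Z$ of $\T$. These symbols define a source mapping $S$ and a target mapping $T$. The main theorem of \cite{Inv} states that transposition with respect to the pairing $\int u*v\,\rho$ induces an involutive anti-Poisson automorphism $I$ interchanging $S$ and $T$. For symplectic $M$ it is the inverse mapping of the groupoid. In \cite{FSG} Karabegov constructed the whole groupoid of a natural star product on any Poisson manifold. Corrections of the next order in the formal parameter $\nu$ are studied in \cite{Inf} and \cite{CL}.

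The theorem of \cite{Inv} and its sequel in \cite{FSG} assume naturality, and they describe the inverse mapping only on symbols. In this paper we remove both restrictions. We attach to an arbitrary star product an algebra $\N_*$ of formal differential operators, without making any choices. Its classical limit is a formal symplectic groupoid, and transposition induces the inverse mapping (Theorem \ref{T:main}). This mapping always lifts to an involution of $\N_*$ (Theorem \ref{T:inv}). An anti-automorphism that interchanges left and right multiplication to all orders in $\nu$ exists if and only if there is a nonvanishing trace density defined up to locally constant factors (Theorem \ref{T:class}).

The groupoid of Theorem \ref{T:main} is isomorphic to $(\T,Z)$, and a linear connection on $M$ singles out an isomorphism. One would like a canonical groupoid on $(\T,Z)$ itself, as in the natural case. We prove that this is impossible. There is a star product whose symmetries preserve no formal symplectic groupoid on $(\T,Z)$, and hence no natural star product for the same bracket (Theorem \ref{T:ex}). The bracket in this example is degenerate, and we do not know whether a symplectic example exists.

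Several ingredients have precedents. Equivalence of any star product to a natural one (Proposition \ref{P:nat}) is classical for symplectic manifolds, and on $\R^n$ it follows from Kontsevich's classification \cite{K}. We give a short direct proof. Enriquez and Halbout \cite{EH} proved an analogous statement for quasi-Hopf algebras. The definition of $\N_*$ is in the spirit of Drinfeld's quantum duality, which Chemla and Gavarini \cite{CG} extended to the quantum groupoids of Xu \cite{Xu}. In that language transposition is a twisted antipode, as considered by \v{S}koda and Meljanac \cite{SM}. The bijection in Theorem \ref{T:class} deforms the correspondence between antipodes and flat right connections of Kowalzig and Posthuma \cite{KP}; see also \cite{B}. The square root in Theorem \ref{T:inv} imitates the unitary antipode of a quantum group \cite{KV}. On the relation between invariant star products and invariant connections see \cite{GR} and \cite{Tang}.

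\section{Transpositions with respect to a star product}\label{S:trans}

Functions take values in $\K=\R$ or $\mathbb C$. Let $\D_r$ be the space of differential operators of order at most $r$ on $M$, and let $\D=\bigcup_r\D_r$. A star product on a Poisson manifold $(M,\{\cdot,\cdot\})$ is an associative $\K[[\nu]]$-bilinear product
\[
 f*g=\sum_{r\ge 0}\nu^rC_r(f,g)
\]
on $C^\infty(M)[[\nu]]$ with unit $1$, where the $C_r$ are bidifferential operators, $C_0(f,g)=fg$, and $C_1(f,g)-C_1(g,f)=\{f,g\}$. We write $L_fg=f*g=R_gf$. If $B\in\D[[\nu]]$ satisfies $B=1\pmod\nu$ and $B1=1$, then $f*'g=B(B^{-1}f*B^{-1}g)$ is an equivalent star product, and $B$ is called an equivalence from $*$ to $*'$. The multiplication operators of $*'$ are
\begin{equation}\label{E:conj}
 L'_{Bf}=BL_fB^{-1},\qquad R'_{Bf}=BR_fB^{-1}.
\end{equation}

We first recall some formulas from \cite[Section 2]{Inv}, which do not use naturality. Let $\rho=\rho_0+\nu\rho_1+\ldots$ be a nonvanishing formal density, which means that $\rho_0$ has no zeros. In every integral below, one of the factors has compactly supported coefficients. Denote by $A^t$ or $A^t_\rho$ the transpose of $A\in\D[[\nu]]$ with respect to $\int uv\,\rho$. The formula $Jv=(R_v)^t1$ defines an operator $J\in\D[[\nu]]$ with $J=1\pmod\nu$ and $J1=1$, and
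\[
 \langle u,v\rangle_\rho:=\int u*v\,\rho=\int u\cdot Jv\,\rho.
\]
In particular, this pairing is nondegenerate. Set
\[
 K_\rho[A]=J^{-1}A^tJ,\qquad Q=Q_\rho=(J^{-1})^tJ.
\]
Then $K_\rho$ is a $\K[[\nu]]$-linear anti-automorphism of $\D[[\nu]]$, and
\begin{equation}\label{E:pair}
 \langle Au,v\rangle_\rho=\langle u,K_\rho[A]v\rangle_\rho,\qquad
 \langle Qu,v\rangle_\rho=\langle v,u\rangle_\rho .
\end{equation}
Thus $\rho$ is a trace density if and only if $Q=1$. Taking $v=1$ gives $\int Qu\,\rho=\int u\,\rho$. The equalities
\[
 \int Q(f*g)*v\,\rho=\int v*f*g\,\rho=\int Qf*Qg*v\,\rho
\]
show that $Q$ is an automorphism of $*$, the modular automorphism. Associativity and the definitions give
\begin{equation}\label{E:K}
 K_\rho[R_f]=L_f,\quad K_\rho[K_\rho[A]]=Q^{-1}AQ,\quad K_\rho[L_f]=R_{Q^{-1}f}.
\end{equation}

For $G\in\D[[\nu]]$ with $G=1\pmod\nu$, put $G^\tau=\sum_k\binom{\tau}{k}(G-1)^k$. The coefficient of each power of $\nu$ in $G^\tau$ is a polynomial in $\tau$.

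\begin{lemma}\label{L:root}
The operator $W=Q^{1/2}$ is an automorphism of $*$ such that $\int Wu\,\rho=\int u\,\rho$. The pairing $(u,v)\mapsto\langle Wu,v\rangle_\rho$ is symmetric.
\end{lemma}
\begin{proof}
The identities $Q^\tau(f*g)=Q^\tau f*Q^\tau g$ and $\int Q^\tau u\,\rho=\int u\,\rho$ hold for all positive integers $\tau$. They are polynomial in $\tau$ in each order in $\nu$, so they hold for $\tau=1/2$. Hence $W$ preserves $\langle\cdot,\cdot\rangle_\rho$, and (\ref{E:pair}) gives $\langle Wv,u\rangle_\rho=\langle Qu,Wv\rangle_\rho=\langle Wu,v\rangle_\rho$.
\end{proof}

\section{Natural operators of an arbitrary star product}\label{S:nat}

An operator $A=\sum\nu^rA_r\in\D[[\nu]]$ is called natural if $A_r\in\D_r$ for all $r$. The natural operators form an algebra $\N$, which is closed under $\frac1\nu[\cdot,\cdot]$. A star product is natural if all $L_f$ and $R_f$ belong to $\N$.

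The algebra $C^\infty(\T,Z)$ consists of the formal series $F_0+F_1+\ldots$, where $F_r$ is a function on $\T$ that is a homogeneous polynomial of degree $r$ in the fibre variables $\xi$. It has the Poisson bracket
\[
 \{F,G\}=\frac{\p F}{\p\xi_k}\frac{\p G}{\p x^k}-\frac{\p G}{\p\xi_k}\frac{\p F}{\p x^k},
\]
and we write $H_F=\{F,\cdot\}$. Let $\s_r$ be the principal symbol of order $r$. The mapping $\sigma(A)=\sum_r\s_r(A_r)$ is a homomorphism of $\N$ onto $C^\infty(\T,Z)$. Its kernel is $\nu\N$, and $\sigma(\frac1\nu[A,A'])=\{\sigma(A),\sigma(A')\}$. Transposition preserves $\N$, and $\sigma(A^t)=\epsilon^*\sigma(A)$, where $\epsilon(x,\xi)=(x,-\xi)$.

For an arbitrary star product, define $\N^L_*$ as the set of all $A\in\D[[\nu]]$ such that
\begin{equation}\label{E:def}
 \ad(L_{f_1})\cdots\ad(L_{f_n})A\in\nu^n\D[[\nu]]
\end{equation}
for all $n\ge1$ and all formal functions $f_1,\ldots,f_n$. Define $\N^R_*$ in the same way, with $R$ in place of $L$.

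\begin{lemma}\label{L:LR}
If $R_g\in\N$ for all $g$, then $*$ is natural and $\N^L_*=\N^R_*=\N$.
\end{lemma}
\begin{proof}
The operators $\frac1\nu\ad(R_g)$ preserve $\N$, so $\N\subset\N^R_*$. Suppose that $A\in\N^R_*$ is not natural, and let $r$ be the least index with $A_r\notin\D_r$. Subtracting a natural operator, we may assume that $A=\nu^rA_r\pmod{\nu^{r+1}}$. The defining condition with $n=r+1$ gives $\ad(f_1)\cdots\ad(f_{r+1})A_r=0$ for all functions $f_i$. This means that $A_r\in\D_r$, a contradiction. Thus $\N^R_*=\N$.

Each $L_f$ commutes with all $R_g$, so $L_f\in\N^R_*=\N$. The same argument applied to $L$ now gives $\N^L_*=\N$.
\end{proof}

\begin{proposition}\label{P:nat}
Every star product is equivalent to a natural one. A linear connection $\nabla$ on $M$ determines such an equivalence $B$, which commutes with every diffeomorphism preserving $*$ and $\nabla$.
\end{proposition}
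\begin{proof}
For $g\in C^\infty(M)$ write $R_g=\sum\nu^jR^j_g$, so that $R^0_g=g$. Let $r\ge1$, and assume that $R^j_g\in\D_j$ for all $j<r$ and all $g$. Let $N$ be the least integer such that $R^r_g\in\D_N$ for all $g$, and suppose that $N>r$. The coefficient of $\nu^r$ in $R_hR_g=R_{g*h}$ reads
\begin{equation}\label{E:assoc}
 h\circ R^r_g+R^r_h\circ g-R^r_{gh}
 =\sum_{0\le j<r}R^j_{C_{r-j}(g,h)}-\sum_{0<j<r}R^j_hR^{r-j}_g .
\end{equation}
The right-hand side lies in $\D_r$. Hence $V(g)=\s_N(R^r_g)$ is a derivation in $g$, and locally $V(g)=V^k(x,\xi)\,\p_kg$.

Now antisymmetrize (\ref{E:assoc}) in $g$ and $h$. The last sum becomes a sum of commutators, so
\[
 [R^r_h,g]-[R^r_g,h]\in\D_{r-1}\subset\D_{N-2}.
\]
Taking symbols of order $N-1$, we find that $\p V^k/\p\xi_l=\p V^l/\p\xi_k$. By Euler's identity, the globally defined function $P=V^k\xi_k/(N+1)$ satisfies $\p P/\p\xi_k=V^k$, that is, $\{P,g\}=V(g)$.

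Let $A=P^{k_0\ldots k_N}\nabla_{k_0}\cdots\nabla_{k_N}$ be the operator with symbol $P$. The equivalence $1-\nu^rA$ does not change $R^j_g$ for $j<r$. It replaces $R^r_g$ with
\[
 R^r_g-[A,g]+A(g)\in\D_{N-1}.
\]
After finitely many such steps we have $R^r_g\in\D_r$ for all $g$, and we pass to $r+1$. The product $B$ of all these equivalences converges $\nu$-adically. By Lemma \ref{L:LR} the resulting star product is natural. Each step is determined by $*$ and $\nabla$, which proves the last assertion.
\end{proof}

By (\ref{E:conj}), conjugation by an equivalence from $*$ to $*'$ maps $\N^L_*$ onto $\N^L_{*'}$ and $\N^R_*$ onto $\N^R_{*'}$. Together with Lemma \ref{L:LR} and Proposition \ref{P:nat}, this gives the following statement.

\begin{corollary}\label{C:N}
For every star product, $\N_*:=\N^L_*=\N^R_*$ is an algebra that contains all $L_f$ and $R_f$ and is closed under $\frac1\nu[\cdot,\cdot]$. If $B$ is any equivalence from $*$ to a natural star product, then $\N_*=B^{-1}\N B$.
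\end{corollary}

Thus $\F_*=\N_*/\nu\N_*$ is a Poisson algebra. Denote the quotient mapping by $\sigma_*$. For $f\in C^\infty(M)$ and $A\in\N_*$ set
\[
 Sf=\sigma_*(L_f),\qquad Tf=\sigma_*(R_f),\qquad E(\sigma_*(A))=A_0\in C^\infty(M).
\]
Then $ES=ET=\id$. The identities $L_fL_g=L_{f*g}$, $R_gR_f=R_{f*g}$, and $[L_f,R_g]=0$ show that $S$ is a Poisson morphism, $T$ is an anti-Poisson morphism, and $\{Sf,Tg\}=0$. With $B$ as in Corollary \ref{C:N}, the mapping
\begin{equation}\label{E:ident}
 \F_*\to C^\infty(\T,Z),\qquad \sigma_*(A)\mapsto\sigma(BAB^{-1}),
\end{equation}
is a Poisson isomorphism. It turns $E$ into restriction to $Z$, and it turns $S$ and $T$ into the source and target mappings of the natural star product.

The next lemma is the injectivity statement of \cite[Proposition 1]{FSG}.

\begin{lemma}\label{L:det}
If $F\in\F_*$ and $E(H_{Sf_1}\cdots H_{Sf_n}F)=0$ for all $n\ge0$ and all $f_i\in C^\infty(M)$, then $F=0$.
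\end{lemma}
\begin{proof}
Use (\ref{E:ident}). Up to terms that do not lower the degree in $\xi$, the operator $H_{Sf}$ equals $-\p_kf\,\p/\p\xi_k$. If $F_n$ were the lowest nonzero component of $F$, the hypothesis would make all its $n$th derivatives in $\xi$ vanish, which is impossible.
\end{proof}

\begin{lemma}\label{L:lift}
(i) At most one anti-Poisson automorphism $I$ of $\F_*$ satisfies $EI=E$ and $IT=S$.

(ii) Let $K$ be a $\K[[\nu]]$-linear anti-automorphism of $\D[[\nu]]$ such that $K[R_f]=L_{Vf}$ for all $f$, where $V\in\D[[\nu]]$ and $V=1\pmod\nu$. Then $K$ maps $\N_*$ onto itself and induces an automorphism $I$ as in (i).
\end{lemma}
\begin{proof}
(i) Given two such mappings $I$ and $I'$, the Poisson automorphism $\Phi=I'I^{-1}$ satisfies $E\Phi=E$ and $\Phi S=S$. It therefore commutes with every $H_{Sf}$. Lemma \ref{L:det} applied to $\Phi F-F$ gives $\Phi=\id$.

(ii) Since $V$ is bijective, (\ref{E:def}) shows that $K$ maps $\N^R_*$ onto $\N^L_*$. By Corollary \ref{C:N} both sets equal $\N_*$. The induced mapping $I$ is anti-Poisson, and $IT=S$ because $L_{Vf}-L_f\in\nu\N_*$. For a function $f$ we have $K[f]=K[R_f]=f\pmod\nu$, so $EI=E$.
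\end{proof}

We use the following result of Karabegov \cite[Theorem 1]{FSG}. Every Poisson morphism $S:C^\infty(M)\to C^\infty(\T,Z)$ with $ES=\id$ is the source mapping of a unique formal symplectic groupoid on $(\T,Z)$. By the axioms of such a groupoid, its target mapping $T'$ satisfies $ET'=\id$ and $\{Sf,T'g\}=0$. Its inverse mapping $I'$ is an involutive anti-Poisson automorphism with $EI'=E$ and $I'S=T'$.

\begin{theorem}\label{T:main}
Let $*$ be an arbitrary star product on a Poisson manifold $M$. Then $\F_*$ is the algebra of functions on a canonical formal symplectic groupoid over $M$ with unit, source, and target mappings $E$, $S$, and $T$. For every nonvanishing formal density $\rho$, the mapping $K_\rho$ preserves $\N_*$ and induces the inverse mapping $I$ of this groupoid. In particular, $I$ is an involutive anti-Poisson automorphism, it does not depend on $\rho$, and $IS=T$, $IT=S$.
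\end{theorem}
\begin{proof}
Apply the quoted result using (\ref{E:ident}). Two choices of $B$ differ by an equivalence of natural star products. By \cite[Proposition 2.3]{GR} and \cite[Lemma 1]{Inv}, such an equivalence acts on $C^\infty(\T,Z)$ as a formal symplectomorphism $\exp H_F$, where $F$ vanishes to second order on $Z$. This symplectomorphism intertwines the two source mappings. By uniqueness it is an isomorphism of groupoids, so the structure on $\F_*$ does not depend on $B$.

Lemma \ref{L:det} applied to $T'g-Tg$ gives $T'=T$, and hence $I'T=S$. By (\ref{E:K}) and Lemma \ref{L:lift}(ii), $K_\rho$ induces an anti-Poisson automorphism $I$ with $EI=E$ and $IT=S$. Lemma \ref{L:lift}(i) gives $I=I'$.
\end{proof}

If $*$ is natural, then $\N_*=\N$ and $\F_*=C^\infty(\T,Z)$. In that case $I$ is the mapping constructed in \cite{Inv}, so Theorem \ref{T:main} contains the main theorem of that paper and its corollary.

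\section{Quantizations of the inverse mapping}\label{S:quant}

Although $I$ is an involution, (\ref{E:K}) shows that $K_\rho$ need not be one. The square root of the modular automorphism corrects this.

\begin{theorem}\label{T:inv}
Let $*$ be an arbitrary star product, $\rho$ a nonvanishing formal density, and $W=Q_\rho^{1/2}$.

(i) The mapping $\tilde K[A]=K_\rho[WAW^{-1}]$ is an involutive anti-automorphism of $\N_*$ that induces $I$. It satisfies
\[
 \tilde K[R_f]=L_{Wf},\qquad \tilde K[L_f]=R_{W^{-1}f}.
\]

(ii) The star product $*$ is equivalent to a natural star product $*'$ such that $(R'_f)^t_\rho=L'_{W'f}$ for an automorphism $W'=1\pmod\nu$ of $*'$. The inverse mapping of $*'$ is $\epsilon^*$.
\end{theorem}
\begin{proof}
(i) By (\ref{E:pair}), $\tilde K$ is transposition with respect to the pairing $\langle Wu,v\rangle_\rho$. This pairing is symmetric by Lemma \ref{L:root}, so $\tilde K$ is involutive. The two formulas follow from (\ref{E:conj}) and (\ref{E:K}). By Lemma \ref{L:lift}, $\tilde K$ preserves $\N_*$ and induces $I$.

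(ii) By Proposition \ref{P:nat} we may assume that $*$ is natural. We have $\langle Wu,v\rangle_\rho=\int u\cdot Gv\,\rho$ with $G=W^tJ=1\pmod\nu$. Lemma \ref{L:root} gives $G^t=G$ and $G1=1$, and $\tilde K[A]=G^{-1}A^tG$.

Both $\tilde K$ and transposition map $\N$ onto itself, so $G\N G^{-1}=\N$. For $A\in\N$, the coefficient of $\nu^r$ in $G^\tau AG^{-\tau}$ is a polynomial in $\tau$ that lies in $\D_r$ for all integers $\tau$. It therefore lies in $\D_r$ for all $\tau$. So $B=G^{1/2}$ normalizes $\N$, and it is an equivalence from $*$ to a natural star product $*'$.

Since $B^t=B$, we get
\[
 (R'_{Bf})^t=B^{-1}(R_f)^tB=B\tilde K[R_f]B^{-1}=L'_{BWf}.
\]
This is the required identity with $W'=BWB^{-1}$. By Lemma \ref{L:lift}, transposition induces the inverse mapping of $*'$, which is therefore $\epsilon^*$.
\end{proof}

If $*$ is natural and $\rho$ is a trace density, this proof gives $W'=1$ and hence $\int u*'v\,\rho=\int uv\,\rho$. The star products of Felder and Shoikhet \cite{FS} have this property.

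We next ask when $W$ can be removed from Theorem \ref{T:inv}(i). Call a $\K[[\nu]]$-linear anti-automorphism $K$ of $\D[[\nu]]$ a {\it quantum inverse} if $K[R_f]=L_f$ for all $f$. By Lemma \ref{L:lift}, every quantum inverse preserves $\N_*$ and induces $I$.

A {\it multivalued density} is a family of nonvanishing formal densities $\rho_\alpha$ on the sets of an open cover of $M$ whose ratios on the overlaps are locally constant. Two families are identified if their union is again such a family. A constant factor in $\rho$ does not change $K_\rho$. Hence the local mappings $K_{\rho_\alpha}$ glue to a quantum inverse.

\begin{theorem}\label{T:class}
For an arbitrary star product, this construction is a bijection between multivalued densities and quantum inverses. If $K$ corresponds to $\{\rho_\alpha\}$, the following conditions are equivalent:

(a) $K$ is involutive;

(b) $K[L_f]=R_f$ for all $f$;

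(c) every $\rho_\alpha$ is a trace density.
\end{theorem}
\begin{proof}
Let $K$ be a quantum inverse. Fix a global nonvanishing density $\rho$. The automorphism $\Theta=K_\rho^{-1}K$ of $\D[[\nu]]$ fixes every $R_f$. Regard a formal function $f$ as a pointwise multiplication operator. Since $f=R_f\pmod\nu$, we have $\Theta(f)=f\pmod\nu$. Therefore $Uf=\Theta(f)1$ defines a $\K[[\nu]]$-linear bijection $U$ of $C^\infty(M)[[\nu]]$, and $U1=1$.

Set $\Theta'(A)=U^{-1}\Theta(A)U$. The identity $U(fg)=\Theta(f)Ug$ means that $\Theta'(f)=f$. For a vector field $X$ we then have $[\Theta'(X),f]=Xf$, so
\[
 \Theta'(X)=X+\omega(X),\qquad\text{where }\omega(X)=\Theta'(X)1.
\]
Since $\Theta'$ is a homomorphism, $\omega$ is a closed formal 1-form. Functions and vector fields generate $\D$, and $\Theta'$ is $\K[[\nu]]$-linear. Consequently $\Theta'(A)=e^{-h}Ae^h$ for all $A\in\D[[\nu]]$ on any open set $O$ where $\omega=dh$.

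Put $\psi=e^h$. On $O$ we obtain
\[
 U^{-1}f=U^{-1}\Theta(R_f)U1=e^{-h}R_f\psi=e^{-h}L_\psi f.
\]
Thus $U$ is a formal differential operator, and $\Theta(A)=L_\psi^{-1}AL_\psi$ on $O$. Define a nonvanishing density on $O$ by $\rho_O=((L_\psi^{-1})^t_\rho1)\rho$. The operator $L_\psi^{-1}$ is left multiplication by the star inverse of $\psi$, so $\langle u,v\rangle_{\rho_O}=\langle L_\psi^{-1}u,v\rangle_\rho$. Therefore
\[
 \langle Au,v\rangle_{\rho_O}=\langle\Theta(A)L_\psi^{-1}u,v\rangle_\rho=\langle u,K[A]v\rangle_{\rho_O},
\]
that is, $K=K_{\rho_O}$ on $O$. Adding a constant to $h$ multiplies $\rho_O$ by a constant. So the $\rho_O$ form a multivalued density, which proves surjectivity.

Suppose that $K_\rho=K_{\tilde\rho}$ on an open set. Let $X$ be a vector field with compact support in this set, and let $A=X+\dv_\rho X$. Then $A^t_\rho1=0$, so $K_\rho[A]1=0$. Hence $K_{\tilde\rho}[A]1=0$, and therefore
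\[
 0=A^t_{\tilde\rho}1=\dv_\rho X-\dv_{\tilde\rho}X.
\]
Thus $\tilde\rho/\rho$ is locally constant, which proves injectivity.

Finally, (a) implies (b) because $K[R_f]=L_f$. By (\ref{E:K}), condition (b) implies that $Q_{\rho_\alpha}=1$ for all $\alpha$, which is (c). Again by (\ref{E:K}), (c) implies (a).
\end{proof}

A star product on a symplectic manifold has a nonvanishing trace density, unique up to a locally constant factor \cite{GRtr}. The leading term of any trace density is invariant under all Hamiltonian vector fields, as one sees from the first order in $\nu$ of the trace condition. This gives the following corollary.

\begin{corollary}
Every star product on a symplectic manifold has exactly one involutive quantum inverse. If some point of a Poisson manifold has no neighborhood with a nonvanishing density invariant under all Hamiltonian vector fields, then no star product on it has an involutive quantum inverse.
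\end{corollary}

The second case occurs on $\R^2$ with $\{x,y\}=y$, since invariance of $\phi\,dx\,dy$ under $y\p_y$ forces $\phi(x,0)=0$.

Multivalued densities are needed in Theorem \ref{T:class}. Consider the quotient of $\R^3$ by $(q,p,z)\mapsto(q+1,p,2z)$, with the Moyal product in $q$ and $p$. The density $dq\,dp\,dz$ defines a multivalued trace density on it. The leading term of a global trace density would be $\phi(z)\,dq\,dp\,dz$ with $2\phi(2z)=\phi(z)$, and so would vanish at $z=0$.

\section{Symmetries and the cotangent bundle}\label{S:ex}

A diffeomorphism $\gamma$ of $M$ acts on $C^\infty(\T,Z)$ through its cotangent lift $\hat\gamma$. A formal symplectic groupoid on $(\T,Z)$ is invariant under $\gamma$ if its source mapping satisfies $S\gamma^*=\hat\gamma^*S$. The groupoid of a natural star product is invariant under every diffeomorphism that preserves the product.

For an arbitrary star product, Proposition \ref{P:nat} and (\ref{E:ident}) give a groupoid on $(\T,Z)$ that is invariant under the diffeomorphisms preserving both $*$ and a chosen connection. We show that the connection cannot be dispensed with.

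Let $M=\R^6$ have coordinates $(q,p,t,x,\theta,s)$ and the bracket
\[
 \{f,g\}=\p_qf\,\p_pg-\p_pf\,\p_qg.
\]
Denote by $\star$ the Moyal product, given by the bidifferential operator $\exp\frac\nu2(\p_q\otimes\p_p-\p_p\otimes\p_q)$.

Choose smooth functions $\chi,\eta:\R\to[0,1]$. The function $\chi$ is supported in $(-\frac14,\frac14)$, and $\chi(0)=1$. The function $\eta$ is supported in $(-\frac12,\frac12)$ and equals $1$ on $[-\frac14,\frac14]$. For $n\ge1$ and $s>0$ set
\begin{gather*}
 \lambda_n=n\,\chi(s^{-1}-n)\cos\theta,\qquad \eta_n=\eta(s^{-1}-n),\\
 \lambda=\sum_{n\ge1}\lambda_n,\qquad c=\exp(-s^{-2}+2\lambda t).
\end{gather*}
Extend these functions by zero to $s\le0$. Each $\lambda_n$ and $\eta_n$ is smooth. We have $|\lambda|\le2/s$, and every derivative of $\lambda$ grows at most as a power of $1/s$. So all derivatives of $c$ tend to zero locally uniformly as $s\to0$, and $c$ is smooth on $M$.

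Define a star product by
\begin{equation}\label{E:ex}
 f*g=B^{-1}(Bf\star Bg),\qquad
 B=\exp\Big(\frac{\nu^2}{12}\,\p_p^2\,\Delta\Big),\qquad \Delta=\p_p\p_t+c\,\p_x^2.
\end{equation}
Put $\mu_n=e^{-2\lambda_nt}$ and $\beta_n=\lambda_n/(2c)$, the latter extended by zero to $s\le0$. These functions are smooth. Consider the diffeomorphisms
\begin{align*}
 \Phi_n(q,p,t,x,\theta,s)&=(q,\ p+\lambda_nq^2,\ t,\ x,\ \theta,\ s),\\
 \Psi_n(q,p,t,x,\theta,s)&=(q,\ p+\beta_nx^2,\ t,\ \mu_nx,\ \theta+\pi\eta_n,\ s),
\end{align*}
and let $\gamma_n=\Psi_n\circ\Phi_n$. In the variables $(p,t,x)$, the mapping $\Psi_n$ is a form of the classical Appell transformation of the heat equation.

\begin{proposition}\label{P:sym}
Every $\gamma_n$ preserves the star product (\ref{E:ex}).
\end{proposition}
\begin{proof}
We first check that $\Psi_n^*\lambda=\lambda-2\lambda_n$. If $|s^{-1}-n|\le\frac14$, then $\lambda=\lambda_n$ and $\theta$ is shifted by $\pi$. If $\frac14<|s^{-1}-n|<\frac12$, then $\lambda$ vanishes for all $\theta$. For all other $s$ we have $\eta_n=\lambda_n=0$. This proves the identity, and it follows that $\Psi_n^*c=c\mu_n^2$.

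The chain rule gives
\begin{align*}
 \Delta\Psi_n^*u={}&\Psi_n^*u_{pt}+c\mu_n^2\,\Psi_n^*u_{xx}+(\p_t\mu_n+4c\beta_n\mu_n)\,x\,\Psi_n^*u_{xp}\\
 &+(\p_t\beta_n+4c\beta_n^2)\,x^2\,\Psi_n^*u_{pp}+2c\beta_n\,\Psi_n^*u_p .
\end{align*}
We have $2c\beta_n=\lambda_n$, $\p_t\mu_n=-2\lambda_n\mu_n$, and $\p_t\beta_n=-2\lambda_n\beta_n$. So both expressions in parentheses vanish, and
\[
 \Psi_n^*\,\Delta\,(\Psi_n^*)^{-1}=\Delta-\lambda_n\p_p .
\]
The operators $\Phi_n^*$, $\Delta$, $\p_p$, and $\lambda_n$ commute with one another, and $\Psi_n^*$ commutes with $\p_p$. Since $\gamma_n^*=\Phi_n^*\Psi_n^*$, we obtain
\begin{equation}\label{E:aut}
 B\gamma_n^*B^{-1}=\exp\Big(\frac{\nu^2}{12}\lambda_n\p_p^3\Big)\,\Phi_n^*\,\Psi_n^* .
\end{equation}

The operator $\Psi_n^*$ commutes with $\p_q$ and $\p_p$, so it is an automorphism of $\star$. The product of the other two factors in (\ref{E:aut}) is the flow at time one of the operator
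\[
 \lambda_nq^2\p_p+\frac{\nu^2}{12}\lambda_n\p_p^3=\frac1\nu\ad_\star\Big(\frac{\lambda_nq^3}{3}\Big).
\]
This operator is a derivation of $\star$, so its flow consists of automorphisms. Hence (\ref{E:aut}) is an automorphism of $\star$, and $\gamma_n^*$ is an automorphism of $*$.
\end{proof}

\begin{theorem}\label{T:ex}
No formal symplectic groupoid on $(\T,Z)$ over $M=\R^6$ is invariant under all diffeomorphisms that preserve the star product (\ref{E:ex}). More precisely, no Poisson morphism $S:C^\infty(M)\to C^\infty(\T,Z)$ with $ES=\id$ satisfies $S\gamma_n^*=\hat\gamma_n^*S$ for all $n$.
\end{theorem}
\begin{proof}
Suppose that $S$ is such a morphism. Since it is multiplicative,
\[
 Sf=f+\alpha(df,\xi)\pmod{\xi^2}
\]
for a contravariant 2-tensor $\alpha$, which is invariant under all $\gamma_n$. Restricting $\{Sf,Sg\}=S\{f,g\}$ to $Z$ gives $\alpha(df,dg)-\alpha(dg,df)=\{f,g\}$.

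The function $G=\frac12\alpha(\xi,\xi)$ is invariant, so $\exp(-H_G)S$ is again an invariant Poisson morphism that is a right inverse of $E$. Its tensor is the antisymmetric part of $\alpha$. We may therefore assume that $\alpha(df,dg)=\frac12\{f,g\}$.

For $z\in M$, let $\ell_z:C^\infty(\T,Z)\to\K[[\tau]]$ be the homomorphism of restriction to the line $\xi=\tau\,dp$ in $T^*_zM$. Let $b(z)$ be the coefficient of $\tau^2$ in $\ell_z(Sp)$. Then $b$ is a smooth function on $M$.

Consider the points
\[
 z_n=(0,0,0,0,0,1/n),\qquad z_n'=\gamma_n(z_n)=(0,0,0,0,\pi,1/n).
\]
We have $\gamma_n^*p=p+\beta_nx^2+\lambda_nq^2$. The differential of this function at $z_n$ is $dp$, so $\ell_{z_n}\hat\gamma_n^*=\ell_{z_n'}$. By invariance,
\[
 \ell_{z_n'}(Sp)=\ell_{z_n}\big(Sp+S\beta_n\cdot(Sx)^2+S\lambda_n\cdot(Sq)^2\big).
\]
Here $\ell_{z_n}(Sx)=O(\tau^2)$, $\ell_{z_n}(Sq)=\tau/2+O(\tau^2)$, and $\ell_{z_n}(S\lambda_n)=n+O(\tau)$. Comparing the coefficients of $\tau^2$, we obtain
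\[
 b(z_n')=b(z_n)+\frac n4 .
\]
This is impossible, because $b$ is continuous and both sequences $z_n$ and $z_n'$ converge in $M$.
\end{proof}

Thus the groupoid of Theorem \ref{T:main}, which is canonical, has in general no canonical realization on the cotangent bundle. An invariant natural star product would have an invariant source mapping, so Theorem \ref{T:ex} has the following consequence.

\begin{corollary}
The group generated by the $\gamma_n$ preserves a star product on the Poisson manifold $M$, but preserves no natural star product on it.
\end{corollary}

\end{document}
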